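# RANK-BASED INFERENCE IS MINIMAX

Claude

*Autonomous unpublished manuscript*

# A LOCAL HUNT–STEIN THEOREM AND THE EXACT DEFICIENCY OF RANKS

Signed-rank tests for sphericity, like most rank-based methods, are motivated by invariance under monotone transformations, and their efficiency has been established asymptotically, in regular models. We determine the minimax cost of that invariance without regularity assumptions, for i.i.d. samples in any dimension, any parameter space and any bounded invariant loss. When the radial distribution is unspecified, the cost is zero at every sample size. In particular, the exact-score van der Waerden test for sphericity is locally maximin among all tests in finite samples. When the radial distribution is known to within Kolmogorov distance $r$, every procedure based on $n$ observations is matched, up to an excess risk $6e^{-2Nr^2}$, by a rank-based procedure using $n+N$. Ranks therefore have efficiency one in all problems if and only if $r\sqrt n\to\infty$. For $r\gg n^{-1/2}\log^{3/2}n$ we obtain the worst-case deficiency of ranks with its exact constant: about $1/(2r)$ additional observations are necessary and sufficient. Finally, under a bounded information condition and without local asymptotic normality, one finite-dimensional contiguous family of radial densities is shown to be nearly least favorable for all problems at once.

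## 1. Introduction.

1.1. *The cost of invariance.* Write $k$-dimensional observations in polar form, $\mathbf X_i=d_iU_i$ with $d_i=\|\mathbf X_i\|$. Sphericity about the origin means that $U_i$ is uniform on the unit sphere and independent of $d_i$. This hypothesis is preserved by the group $\mathcal G$ of continuous increasing transformations of the radii. A maximal invariant consists of the signs $U_i$ and the ranks $R_i$ of the $d_i$'s. Hallin and Paindaveine [10] build distribution-free tests on this invariant. They show that, for fixed $k$ and suitable scores, these tests are locally and asymptotically maximin against elliptical alternatives with a given regular radial density.

Behind this result lies a question common to all of rank-based inference: how much is lost when observations are replaced with their ranks? For amenable locally compact groups, the Hunt–Stein theorem says that invariance costs nothing in the minimax sense, at any sample size [3]. That theorem does not cover $\mathcal G$, which is not locally compact and which, as a discrete group, is not amenable.

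The theory of ranks has relied on asymptotics instead. The classical efficiency results are collected in Hájek and Šidák [9], and Doksum [5] obtains asymptotic minimaxity against nonparametric alternatives. Hallin and Werker [11] connect maximal invariants with semiparametric efficiency under local asymptotic normality (LAN). Hallin, Werker and Zhou [12] have recently developed this connection through maximal ancillarity, still under LAN. Gaussian copula and transformation models are treated in [15] and [14]. The *deficiency* of Hodges and Lehmann [13], that is, the number of additional observations that a method needs, has been computed for particular rank tests by Edgeworth expansions [1]. All these results concern specific or regular models.

Finite-sample results are scarce. Yu and Chow [22] prove the minimaxity of the best invariant estimator of a distribution function. In computer science, Ramsey's theorem is used to reduce general algorithms to comparison-based ones [21], and Diakonikolas, Kane and Nikishkin [4] apply this reduction to two-sample testing. Gravin, Sun and Tang [8] show that numerical values are of vanishing use in ordinal online problems with unrestricted integer inputs. Their tool is a random sequence with indistinguishable subsequences, which also appears in Jakobsen, Sørensen and Conitzer [16]. Our Section 2 is the statistical counterpart of these reductions, and its combinatorial core is borrowed from them.

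These arguments, however, need complete freedom to distort the measurement scale. Efficiency is a local notion: ranks have to compete with procedures that know the nuisance approximately. The main contribution of this paper is a local theory, with matching upper and lower bounds.

1.2. *Marked samples: structure, radial distribution and ranks.* We consider i.i.d. observations $(d_i,U_i)\in(0,\infty)\times\mathcal U$. The space $\mathcal U$ of *marks* is any standard Borel space, so that marks may be directions, sample labels or covariates. The group $\mathcal G$ of increasing homeomorphisms of $(0,\infty)$ acts on the $d_i$'s.

Let $\mathcal F$ be the set of distribution functions that map $(0,\infty)$ homeomorphically onto $(0,1)$. A *structure* is the law $Q$ of a pair $(T,U)$ in which $T$ is uniform on $(0,1)$. We write $\mathrm P_{Q,F}$ for the law of $(F^{-1}(T),U)$. Every law with radial distribution $F\in\mathcal F$ is of this form. The group acts transitively on $F$ and leaves $Q$ fixed. Sphericity is a single structure $Q_0$.

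A *problem* consists of an arbitrary family $(Q_\vartheta)_{\vartheta\in\Theta}$ of structures, a measurable space of actions, and a loss $L(\vartheta,a)\in[0,1]$ that is measurable in $a$. Procedures may be randomized. The risk of a procedure $\delta$ based on $n$ observations from $\mathrm P_{Q_\vartheta,F}$ is $\rho_n(\delta;\vartheta,F)$. A procedure is *rank-based* if it depends on the data only through the $(R_i,U_i)$'s. Its distribution is then free of $F$, and its risk is written $\rho_n(\delta;\vartheta)$.

Fix $F_0\in\mathcal F$ and let $\mathcal F_r:=\{F\in\mathcal F:\|F-F_0\|_\infty\le r\}$, for $0<r\le1$. Define $\Delta(n,N,r)$ as the infimum of all $\varepsilon>0$ with the following property. In every problem, and for every procedure $\delta$ based on $n$ observations, there is a rank-based $\delta^*$ using $n+N$ observations such that

$$\rho_{n+N}(\delta^*;\vartheta)\le\sup_{F\in\mathcal F_r}\rho_n(\delta;\vartheta,F)+\varepsilon\qquad\text{for all }\vartheta\in\Theta.\tag{1.1}$$

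This quantity does not depend on $F_0$ and is nonincreasing in $N$ and $r$. Note that (1.1) compares entire risk functions in $\vartheta$; only the nuisance is treated in a minimax way.

1.3. *Outline of the paper.* Section 2 proves a Hunt–Stein theorem for $\mathcal G$ and derives finite-sample maximin tests for sphericity. Section 3 shows that $\Delta(n,N,r)\le6e^{-2Nr^2}$ and identifies $n^{-1/2}$ as the critical radius for efficiency. Section 4 shows that, for slightly larger radii, the vanishing of $\Delta$ is decided by the position of $2r(N+1)$ with respect to one. Section 5 deals with contiguous nuisances and discusses the scope of the results. Proofs are collected in the Appendix.

1.4. *Notation.* We write $\mathrm{TV}(P,P'):=\sup_A|P(A)-P'(A)|$, and two laws are "within $\varepsilon$" if this distance is at most $\varepsilon$. The squared Hellinger distance $\mathrm{Hel}^2(P,P'):=\int(\sqrt{dP}-\sqrt{dP'})^2$ is subadditive over products, and $\mathrm{TV}\le\mathrm{Hel}$. Order statistics are denoted by $T_{(i)}$.

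Let $\mathcal H$ be the group of increasing homeomorphisms of $[0,1]$. We always pass from $d_i$ to $Y_i:=F_0(d_i)$. Then

$$Y_i=h(T_i),\qquad h:=F_0\circ F^{-1}\in\mathcal H,\qquad\|h-\mathrm{id}\|_\infty=\|F-F_0\|_\infty .$$

For $b=(b_1,\dots,b_{m-1})$, put $b_0:=0$, $b_m:=1$ and $|b|_*:=\max_j|b_j-j/m|$. If $b_0<\dots<b_m$, the intervals $(b_{j-1},b_j)$ are called *blocks*. In that case $g_b\in\mathcal H$ denotes the map that is linear on each block and sends $b_j$ to $j/m$.

## 2. A Hunt–Stein theorem for monotone transformations.

2.1. *Exact minimaxity.* The following random transformation plays the role of an approximate Haar measure. It erases everything about a sample except its order.

LEMMA 2.1. *Let $n\ge1$ and $0<\varepsilon<1/4$. There exist a random piecewise linear $H\in\mathcal H$ with $\|H-\mathrm{id}\|_\infty\le1/2$, and laws $\nu_p$ on increasing $p$-tuples of $(0,1)$, $p\le n$, with the following property. Whenever all gaps in $0<t_1<\dots<t_p<1$, including the two extreme ones, are at least $\varepsilon$, the law of $(H(t_1),\dots,H(t_p))$ is within $\varepsilon$ of $\nu_p$.*

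PROOF. See Appendix (Section A.1). □

Part (i) of the next result needs neither independence nor identical distributions.

PROPOSITION 2.1. (i) *Let $\mu$ be a $\sigma$-finite measure on $\mathcal U^n$. For every test $\phi$ there is a rank-based test $\phi^*$, using the same $n$ observations, such that*

$$\inf_{g\in\mathcal G}\mathrm E_{gP}[\phi]\le\mathrm E_P[\phi^*]\le\sup_{g\in\mathcal G}\mathrm E_{gP}[\phi]\tag{2.1}$$

*for every joint law $P$ of $(d_i,U_i)_{i\le n}$ under which the $d_i$'s are a.s. distinct and $(U_1,\dots,U_n)$ has a density with respect to $\mu$. Consequently, if a null hypothesis and an alternative are $\mathcal G$-invariant families of such laws, then some rank-based test is maximin among all level-$\alpha$ tests.*

(ii) *For all $n$ and all $r\ge1/2$, $\Delta(n,0,r)=0$.*

PROOF. See Appendix (Section A.2). □

For instance, Lehmann's most powerful rank tests [19] are maximin among all tests. In the uncensored Cox model, the rank likelihood is the partial likelihood [18]. The partial likelihood ratio test between two values of the regression parameter is therefore maximin at every sample size.

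2.2. *Maximin tests for sphericity.* The null hypothesis here is $\{\mathrm P_{Q_0,F}:F\in\mathcal F\}$. For a shape matrix $\mathbf V$, let $\mathcal K(\mathbf V)$ consist of all radial transforms of the laws $\mathcal N(\mathbf 0,\mathbf{OVO}')$, with $\mathbf O$ orthogonal. Let $\xi_{(1)}<\dots<\xi_{(n)}$ be an ordered $\chi^2_k$ sample, and define

$$\ell_{\mathbf V}:=|\mathbf V|^{-n/2}\,\mathrm E\exp\Big(-\frac12\sum_{i=1}^n\xi_{(R_i)}U_i'\mathbf O(\mathbf V^{-1}-\mathbf I_k)\mathbf O'U_i\Big),$$

$$S:=\sum_{i,j=1}^n\mathrm E[\xi_{(R_i)}\xi_{(R_j)}]\Big((U_i'U_j)^2-\frac1k\Big).$$

The expectations are over $\xi$ and an independent Haar-distributed $\mathbf O$, with ranks and signs held fixed. Up to a constant factor, $S$ is the van der Waerden statistic (4.9) of [10], with exact instead of approximate scores.

PROPOSITION 2.2. *Fix $n\ge2$, $k\ge2$ and $0<\alpha<1$.*

(i) *The size-$\alpha$ test rejecting for large $\ell_{\mathbf V}$ is maximin against $\mathcal K(\mathbf V)$ among all level-$\alpha$ tests for sphericity.*

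(ii) *Let $\mathbf V^{-1}=\mathbf I_k+\tau\mathbf A$, where $\mathbf A$ is symmetric, $\operatorname{tr}\mathbf A=0$ and $\operatorname{tr}\mathbf A^2=1$. As $\tau\to0$, the maximin power against $\mathcal K(\mathbf V)$ and the power of the size-$\alpha$ test rejecting for large $S$ both equal $\alpha+c\tau^2+O(|\tau|^3)$, with the same $c=c(n,k,\alpha)>0$.*

PROOF. See Appendix (Section A.2). □

The van der Waerden test is thus locally maximin in the sense of Giri and Kiefer [7]. This is a distribution-free analogue of the finite-sample optimality of John's Gaussian test [17].

## 3. Efficiency of ranks over shrinking neighborhoods.

The map $H$ of Lemma 2.1 is far from the identity. To localize it, we apply independent copies of it within small blocks. A rank-based procedure must then know which block each observation belongs to. It does know this if the block boundaries are themselves observations.

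LEMMA 3.1. *Let $m=N+1$. Suppose that $N$ out of $n+N$ observations are selected, using only the ranks and independent randomization. Let $b$ be the ordered vector of their $T$-values. Assume that, for every structure $Q$, the joint law of $b$ and the remaining $n$ pairs $(T_i,U_i)$ is within $e$ of $\pi\otimes Q^{\otimes n}$, where $\pi$ is a law on increasing $N$-tuples of $(0,1)$. Then*

$$\Delta(n,N,r)\le e+\pi\big(|b|_*+1/(2m)>r\big).$$

PROOF. See Appendix (Section A.3). □

Selecting the last $N$ observations gives $e=0$ and leads to our first main result.

PROPOSITION 3.1. (i) *For all $n\ge1$, $N\ge0$ and $r>0$,*

$$\Delta(n,N,r)\le6\exp(-2Nr^2).\tag{3.1}$$

(ii) *For every $a>0$ with $r+a<1/2$,*

$$\Delta(n,N,r)\ge\mathrm P\big[\mathrm{Bin}(n+N,\tfrac12-r-a)>\tfrac12(n+N)\big]-e^{-2an}.\tag{3.2}$$

(iii) *If $nr_n^2\to\infty$, then $\Delta(n,N_n,r_n)\to0$ for some $N_n=o(n)$. Otherwise, $\Delta(n,N_n,r_n)$ does not tend to zero for any $N_n=O(n)$.*

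PROOF. See Appendix (Section A.3). □

The constant 2 in (3.1) cannot be increased. Indeed, take $r=n^{-1/2}$, $a=n^{-3/4}$ and $N=\lfloor cn\rfloor$. The right-hand side of (3.2) tends to $1-\Phi(2\sqrt{1+c})$, which is $e^{-2c+o(c)}$ as $c\to\infty$.

To see what (3.1) says about sphericity, take any set of alternative structures. Let $\beta_n(r)$ be the maximin power at level $\alpha$ when $F$ is known to lie in $\mathcal F_r$, under both the null and the alternative. Let $\beta_n^{\rm rank}$ be the maximin power of signed-rank tests. Then

$$\beta_n^{\rm rank}\le\beta_n(r)\le\beta_{n+N}^{\rm rank}+12\,\alpha^{-1}e^{-2Nr^2}.\tag{3.3}$$

To obtain the second inequality, apply (1.1) with the 0–1 loss and multiply the resulting test by $\alpha/(\alpha+\varepsilon)$ to restore its level.

The bound (3.3) is uniform in the dimension and in the alternative. In Pitman's sense of a ratio of sample sizes, the class of signed-rank tests thus has efficiency one over all neighborhoods that shrink more slowly than $n^{-1/2}$. This remains true when $k$ grows arbitrarily fast, and when the alternatives are nonelliptical, nonregular or noncontiguous.

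## 4. The exact deficiency of ranks.

Proposition 3.1 spends about $r^{-2}$ observations, because i.i.d. cut points are unevenly spaced. Evenly spaced order statistics would require only about $r^{-1}$, but they are strongly dependent on the rest of the sample. The next lemma removes that dependence by perturbing the selected ranks with a logarithmically correlated Gaussian vector. Noise of a similar kind is used to mask partial sums in differential privacy [6].

LEMMA 4.1. *Let $2\le m\le n$, $N=m-1$, $0<\eta\le1/(4m)$ and $0<\varepsilon\le1$. Put $L_m:=\sum_{q=1}^{m-1}1/q$ and*

$$e:=2\varepsilon+\frac{m^2}{2n}+4m\exp\Big(-\frac{n\eta^2\varepsilon^2}{4L_m^2}\Big).\tag{4.1}$$

*There exist random ranks $s_1<\dots<s_N$ in $\{1,\dots,n+N\}$, independent of the data, and a law $\pi$ carried by $\{|b|_*\le\eta\}$, with the following property. For every structure $Q$, the joint law of $b=(T_{(s_1)},\dots,T_{(s_N)})$ and the remaining $n$ pairs $(T_i,U_i)$ is within $e$ of $\pi\otimes Q^{\otimes n}$.*

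PROOF. See Appendix (Section A.4). □

Our second main result shows that this construction uses the smallest possible number of observations.

PROPOSITION 4.1. *Assume that $nr_n^2/\log^3n\to\infty$.*

(i) *If $\liminf2r_n(N_n+1)>1$, then $\Delta(n,N_n,r_n)\to0$.*

(ii) *If $\limsup2r_n(N_n+1)<1$, then $\liminf\Delta(n,N_n,r_n)>0$. If moreover $r_n\to0$, then $\Delta(n,N_n,r_n)\to1$.*

PROOF. See Appendix (Section A.5). □

For fixed $r$, with $1/(2r)$ not an integer, the least $N$ such that $\Delta(n,N,r)\to0$ is thus exactly $\lfloor1/(2r)\rfloor$. For example, knowing the radial distribution function to within $0.03$ is asymptotically worth at most 16 observations in every problem, and 15 do not always suffice. For shrinking neighborhoods in the range of the proposition, the worst-case deficiency is asymptotic to $1/(2r_n)$, which is $o(\sqrt n)$. Taking $N_n=0$ shows that the radius $1/2$ in Proposition 2.1(ii) cannot be reduced.

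The reduction behind the upper bounds is universal. In each case, $\delta^*$ is $\delta$ applied to a pseudo-sample whose radii are generated from the ranks. The generating mechanism does not depend on the model, the loss or $\delta$. The idea of assigning artificial values to the observations according to their ranks goes back to Bell and Doksum [2].

## 5. Contiguous nuisances and scope of the results.

5.1. *Efficiency without LAN.* The least favorable radial distributions used so far are very irregular. Under a smoothness condition on the structures, they can be taken from a finite-dimensional contiguous family.

Let $\mathcal I(Q)$ be the infimum of $\int_0^1\iota$ over all functions $\iota\ge0$ such that some version $Q^t$ of the law of $U$ given $T=t$ satisfies

$$\mathrm{Hel}^2(Q^t,Q^{t'})\le(t'-t)\int_t^{t'}\iota(u)\,du,\qquad0<t<t'<1.\tag{5.1}$$

If the root density of $Q^t$ is an absolutely continuous curve in $L^2$, one may take for $\iota$ a quarter of the Fisher information about $t$.

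For $a<1$, let $\mathcal F(m,a)$ be the set of $F$ such that $dF/dF_0$ is constant on each set $\{(j-1)/m<F_0\le j/m\}$ and takes values in $[1-a,1+a]$.

PROPOSITION 5.1. (i) *For all $I<\infty$ and $\gamma>0$, there exist $m$, $C$ and $n_0$ such that the following holds for $n\ge n_0$. In every problem with $\sup_\vartheta\mathcal I(Q_\vartheta)\le I$, and for every procedure $\delta$, there is a rank-based $\delta^*$ using the same $n$ observations such that*

$$\rho_n(\delta^*;\vartheta)\le\sup_{F\in\mathcal F(m,C/\sqrt n)}\rho_n(\delta;\vartheta,F)+\gamma\qquad\text{for all }\vartheta .$$

(ii) *Some condition on the structures is necessary. There is a sequence of problems, and of procedures based on $n$ observations, whose risk tends to zero uniformly in $\vartheta$ and in all $F$ with $1/2\le dF/dF_0\le2$, while the minimax risk of rank-based procedures using $O(n)$ observations tends to one.*

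PROOF. See Appendix (Section A.6). □

Part (i) is a minimax version of the principle of Hallin and Werker [11]. It assumes nothing about the dependence on $\vartheta$, and no limit experiment is involved. Part (ii) shows that an assumption-free theorem cannot restrict itself to radial densities comparable with that of $F_0$.

5.2. *Scope.* Propositions 2.1 and 3.1(i) extend to copula models, where $q$ real coordinates are transformed separately. It suffices to apply the construction to each coordinate, with independent copies of $H$ and the same $N$ additional observations. The errors add up, and (3.1) is multiplied by $q$.

The results have four limitations.

- The center of symmetry is specified.
- The nuisance ranges over orbits of $\mathcal G$. Radial transforms of nonspherical elliptical laws are in general not elliptical, so the results complement the optimality within the elliptical model proved in [10] and do not contain it.
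- The quantity $\Delta$ is a worst case over all problems. The lower bound in Proposition 4.1 uses a problem designed for the purpose, and a particular problem may need fewer observations.
- For $n^{-1/2}\ll r=O(n^{-1/2}\log^{3/2}n)$, efficiency holds, but the exact deficiency is not determined here.

## APPENDIX

**A.1. Proof of Lemma 2.1.** We use the following discrete fact, which is known [8, 16]. A proof is included for completeness.

LEMMA A.1. *Let $n\ge0$, $M\ge1$ and $\varepsilon>0$. There is a bounded random strictly increasing map $A:\{0,\dots,M\}\to\{1,2,\dots\}$ such that, for each $p\le n$, the laws of the vectors $(A(i_1),\dots,A(i_p))$, $i_1<\dots<i_p$, are pairwise within $\varepsilon$.*

PROOF. For $n=0$, take $A(i)=i+1$. Suppose that $B$ has the property for $n-1$ and $\varepsilon/2$. Given $B$, let $D_0,\dots,D_M$ be independent, with $D_i$ uniform on $\{1,\dots,\lambda^{B(i)}\}$. Let $Z$ be independent of these variables and uniform on $\{1,\dots,\lambda'\}$. Put

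$$A(i):=Z+D_0+\dots+D_i .$$

Recall that an integer shift $c$ changes the uniform law on $\{1,\dots,a\}$ by at most $|c|/a$.

The vector $(A(i_1),\dots,A(i_p))$ is equivalent to $A(i_1)$ together with its successive gaps. The gaps do not involve $Z$, and $A(i_1)-Z$ is bounded by a constant $C_\lambda$ not depending on $\lambda'$. Hence $A(i_1)$ can be replaced with $Z$ at cost $C_\lambda/\lambda'$.

For $l\ge2$, the gap $A(i_l)-A(i_{l-1})$ equals $D_{i_l}+\sum_{i_{l-1}<j<i_l}D_j$. The last sum is at most $M\lambda^{B(i_l)-1}$ and involves none of $D_{i_1},\dots,D_{i_p}$. Conditioning on $B$ and on the other $D_j$'s, we can therefore replace the gaps with $D_{i_2},\dots,D_{i_p}$ at cost $nM/\lambda$.

Finally, $(Z,D_{i_2},\dots,D_{i_p})$ is obtained from $(B(i_2),\dots,B(i_p))$ through a Markov kernel that does not depend on the indices. Any two of the laws in question are thus within $\varepsilon/2+2nM/\lambda+2C_\lambda/\lambda'$. Choose the integer $\lambda$ large, and then $\lambda'$. □

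PROOF OF LEMMA 2.1. Take an integer $M\ge\max(n,1/\varepsilon)$ and put $\gamma:=\varepsilon/(6n)$. Let $A$ be given by Lemma A.1 on $\{0,\dots,M+1\}$, with tolerance $\varepsilon/2$. Let $V_0,\dots,V_{M+1}$ be uniform on $[0,1/2]$ and $\omega$ uniform on $[0,1]$, with all these objects independent.

Define a continuous function $G$ on $[0,M+1]$ by

$$G(x):=A(i)+V_i+\gamma(x-i),\qquad i\le x\le i+1-\gamma,$$

and by linear interpolation elsewhere. Since $V_i+\gamma<1$, it is strictly increasing. It is positive and bounded by a nonrandom constant $c$. Set

$$H(t):=\tfrac12+\varepsilon\,G(Mt+\omega)/c,\qquad\varepsilon\le t\le1-\varepsilon,$$

and extend $H$ linearly to $H(0)=0$ and $H(1)=1$. On $[\varepsilon,1-\varepsilon]$ we have $1/2\le H\le1/2+\varepsilon$. Hence $H\in\mathcal H$ and $\|H-\mathrm{id}\|_\infty\le1/2$.

Let $x_l:=Mt_l+\omega$ and $i_l:=\lfloor x_l\rfloor$. The $i_l$'s are distinct because $M\varepsilon\ge1$. Outside a set of $\omega$'s of probability at most $n\gamma$, we have $x_l\le i_l+1-\gamma$ for all $l$. For such $\omega$, $G(x_l)$ is $A(i_l)+V_{i_l}$ shifted by a constant not exceeding $\gamma$. The conditional law of $(G(x_l))_{l\le p}$ is then within $2n\gamma$ of the law of $(A(i_l)+V_{i_l})_{l\le p}$. The latter is within $\varepsilon/2$ of the law of $(A(l)+V_l)_{l\le p}$.

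Take for $\nu_p$ the law of $(\frac12+\varepsilon(A(l)+V_l)/c)_{l\le p}$. The total error is at most $3n\gamma+\varepsilon/2=\varepsilon$. □

**A.2. Proofs of Propositions 2.1 and 2.2.**

PROOF OF PROPOSITION 2.1. (i) Work with the $Y_i$'s, so that $\mathcal G$ becomes $\mathcal H$. With $H$ and $\nu_n$ from Lemma 2.1, define the rank-based test

$$\phi_\varepsilon:=\int\phi\big((y_{R_i},U_i)_{i\le n}\big)\,\nu_n(dy).$$

Conditioning on the data gives

$$\big|\mathrm E_P[\phi_\varepsilon]-\mathrm E\big[\mathrm E_{HP}[\phi]\big]\big|\le\varepsilon+P[\text{some gap of the }Y_i\text{'s is less than }\varepsilon].\tag{A.1}$$

For each admissible $P$, the right-hand side tends to zero with $\varepsilon$.

Let $\mu'$ be the product of the counting measure on permutations with $\mu$. The space $L^1(\mu')$ is separable, so the rank-based tests form a weak-$*$ sequentially compact subset of $L^\infty(\mu')$. Let $\phi^*$ be the limit of $\phi_\varepsilon$ along a sequence $\varepsilon\to0$. Along that sequence, $\mathrm E_P[\phi_\varepsilon]\to\mathrm E_P[\phi^*]$ for all admissible $P$, and (2.1) follows.

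If both hypotheses are invariant, (2.1) shows that passing from $\phi$ to $\phi^*$ neither increases the size nor decreases the minimal power. By the same compactness, a maximin test exists among the rank-based tests. It is therefore maximin among all tests.

(ii) Define $\delta^*$ as $\delta$ applied to $(y_{R_i},U_i)_{i\le n}$, with $y\sim\nu_n$. Its risk does not depend on $F$, so we may evaluate it at $Y_i=T_i$. Each of the $n+1$ spacings of a uniform sample has density at most $n$. The argument leading to (A.1) thus gives an error of at most $\varepsilon+n(n+1)\varepsilon$, for every structure. Since $\|H-\mathrm{id}\|_\infty\le1/2$ and $\varepsilon$ is arbitrary, the claim follows. □

PROOF OF PROPOSITION 2.2. (i) Under $\mathcal N(\mathbf 0,\mathbf I_k)$, the ordered $d_i^2$'s form an ordered $\chi_k^2$ sample that is independent of the ranks and signs. Taking the conditional expectation of the Gaussian likelihood ratio shows that $\ell_{\mathbf V}$ is the likelihood ratio of the ranks and signs under the Haar mixture of the alternatives.

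The Neyman–Pearson test based on $\ell_{\mathbf V}$, with constant randomization on the boundary, is orthogonally invariant. Its power is therefore constant on $\mathcal K(\mathbf V)$, and it is maximin among the rank-based tests. By Proposition 2.1(i), it is maximin among all tests.

(ii) Conjugation by orthogonal matrices acts irreducibly on the traceless symmetric matrices, a space of dimension $(k-1)(k+2)/2$. Hence $\mathrm E[\mathbf{OAO}']=\mathbf 0$ and, for every symmetric $\mathbf B$,

$$\mathrm E\big[\operatorname{tr}^2(\mathbf{OAO}'\mathbf B)\big]=\frac{2}{(k-1)(k+2)}\Big(\operatorname{tr}\mathbf B^2-\frac1k\operatorname{tr}^2\mathbf B\Big).$$

Apply this to $\mathbf B=\sum_i\xi_{(R_i)}U_iU_i'$, and use $|\mathbf V|^{-n/2}=1-n\tau^2/4+O(|\tau|^3)$. We obtain

$$\ell_{\mathbf V}=1+\frac{\tau^2}{4}\Big(\frac{S}{(k-1)(k+2)}-n\Big)+O(|\tau|^3).$$

The remainder is uniform in the ranks, the signs and $\mathbf A$, because $\chi_k^2$ has exponential moments near zero.

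An orthogonally invariant rank-based test $\phi$ has power $\mathrm E_0[\phi\,\ell_{\mathbf V}]$. Among size-$\alpha$ tests, the coefficient of $\tau^2$ in this power is maximized by rejecting for large $S$. The constant test has coefficient zero. The maximum is strictly larger, since $S$ is a continuous nonconstant function of the signs for each value of the ranks. □

**A.3. Proofs of Lemma 3.1 and Proposition 3.1.**

PROOF OF LEMMA 3.1. Fix $\varepsilon$, and take $H$ and the $\nu_p$'s from Lemma 2.1. The ranks reveal the block in which each remaining observation lies. If block $j$ contains $p\ge1$ of them, draw $(y_1,\dots,y_p)$ from $\nu_p$. Give these observations the values $(j-1+y_l)/m$, in the order of their ranks. Do this independently across blocks, keep the marks, and apply $\delta$. This defines a rank-based procedure $\delta^*$.

The pseudo-sample is a randomized function of $b$ and of the remaining pairs. At cost $e$, we may therefore assume that these have law $\pi\otimes Q^{\otimes n}$. Let $H_1,\dots,H_m$ be independent copies of $H$, and put

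$$h(t):=\frac1m\Big(j-1+H_j\Big(\frac{t-b_{j-1}}{b_j-b_{j-1}}\Big)\Big),\qquad b_{j-1}\le t\le b_j .$$

Then $h\in\mathcal H$ is independent of the sample, and

$$\|h-\mathrm{id}\|_\infty\le\|g_b-\mathrm{id}\|_\infty+\|h-g_b\|_\infty\le|b|_*+1/(2m).$$

Given $b$ and the block memberships, the rescaled points in each block are i.i.d. uniform. By Lemma 2.1 and the bound on spacings used above, the law of the pseudo-sample is within $m\varepsilon+n(n+1)\varepsilon$ of the law of $(h(T_i),U_i)_{i\le n}$.

Given $h$, the latter is an i.i.d. sample from $\mathrm P_{Q,F}$ with $F=h^{-1}\circ F_0$. This $F$ belongs to $\mathcal F_r$ whenever $|b|_*+1/(2m)\le r$. The result follows, since the loss is at most one and $\varepsilon$ is arbitrary. □

PROOF OF PROPOSITION 3.1. (i) Put $m=N+1$. For $r\ge1/2$, Proposition 2.1(ii) applies. For $r\le1/(2m)$, the bound exceeds one. In the remaining case, select the last $N$ observations, so that $e=0$ in Lemma 3.1.

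Let $D_N$ be the Kolmogorov distance between the empirical distribution of their $T$-values and the uniform law. Since $(j-1)/N\le j/m\le j/N$, we have $|b|_*\le D_N$. Massart's inequality [20] states that $\mathrm P[D_N>x]\le2e^{-2Nx^2}$ for $x>0$. For $x=r-1/(2m)$,

$$2Nx^2\ge2Nr^2-2r\ge2Nr^2-1 .$$

Since $2\exp(1)<6$, (3.1) follows.

(ii) Let $U=I[T\le\vartheta]$, and consider deciding between $\vartheta_\pm:=\frac12\pm(r+a)$ under 0–1 loss. Let $\delta$ choose $\vartheta_-$ if and only if some observation has $U_i=0$ and $Y_i\le\frac12+a$.

Under $\vartheta_+$ and $F\in\mathcal F_r$, $U_i=0$ implies $Y_i>\frac12+a$, so $\delta$ never errs. Under $\vartheta_-$, it is correct as soon as some $T_i$ falls in $(\vartheta_-,\vartheta_-+2a]$. Its risk is thus at most $e^{-2an}$.

For ranks and marks, the binomial count $\sum_iU_i$ is sufficient. Indeed, the ranks are uniform and independent of it, and together with it they determine the marks. The average of the two risks of a rank-based procedure is therefore at least that of the majority rule. This gives (3.2).

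(iii) If $nr_n^2\to\infty$, take $N_n=\lceil\sqrt n/r_n\rceil$ in (3.1). Otherwise, $nr_n^2$ is bounded along a subsequence. Along it, take $a=n^{-1/2}$ in (3.2) and apply the central limit theorem. □

**A.4. Proof of Lemma 4.1.**

*Step 1: the random ranks.* Put $M:=n+m$, $\mu_j:=Mj/m$ and $\sigma^2:=nL_m/\varepsilon^2$. The vectors

$$v_q:=\big(\sqrt{2/m}\,\sin(\pi qj/m)\big)_{j\le N},\qquad q=1,\dots,N,$$

form an orthonormal basis of $\mathbb R^N$. Let $\mathbf C$ be the matrix with these eigenvectors and eigenvalues $\sigma^2m/q$. Its diagonal entries are at most $2\sigma^2L_m$. Write $\langle x,x'\rangle_{\mathbf C}$ and $\|x\|_{\mathbf C}$ for the inner product and norm defined by $\mathbf C^{-1}$, and $f$ for the density of $\mathcal N(\mu,\mathbf C)$.

Draw $z\sim f$, independently of the data, and write $z=s+w$ with $s\in\mathbb Z^N$ and $w\in[-\frac12,\frac12)^N$. Call $z$ admissible if $1\le s_1<\dots<s_N\le n+N$. If it is not, reset $s$ to $(1,\dots,N)$.

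*Step 2: an exact density.* Relabel the remaining pairs as $(T_i,U_i)_{i\le n}$, in their original order. The selected ranks are determined by $b$ and these pairs:

$$s_j=s_j(b,T):=j+\#\{i\le n:T_i<b_j\}.$$

There are $c:=(n+N)!/n!$ ordered choices for the indices of the selected observations. Summing over them shows that, on the event that $z$ is admissible, the triple $(b,(T_i,U_i)_{i\le n},w)$ has density

$$c\,f(s(b,T)+w)\,I[0<b_1<\dots<b_N<1]\tag{A.2}$$

with respect to $db\otimes Q^{\otimes n}\otimes dw$.

We compare this with the product law $\mathrm P^\circ$ having density $M^Nf(Mb)$, $b\in\mathbb R^N$. Under $\mathrm P^\circ$, the vector $\zeta:=Mb-\mu$ is $\mathcal N(0,\mathbf C)$. Let $E:=\{|b|_*\le\eta\}$. The Gaussian tail bound gives

$$\mathrm P^\circ[E^c]\le2m\exp\Big(-\frac{\eta^2M^2}{4\sigma^2L_m}\Big)\le2m\exp\Big(-\frac{n\eta^2\varepsilon^2}{4L_m^2}\Big).\tag{A.3}$$

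On $E$, the vector $b$ is increasing in $(0,1)$, and all blocks have length at most $2/m$. Define

$$G_j:=\#\{i\le n:T_i<b_j\}-nb_j+w_j .$$

Then $s(b,T)+w-\mu=(n/M)\zeta+G$. Also, $\log(M^N/c)\le\sum_{i=1}^N(m-i)/n\le m^2/(2n)$. On $E$, the ratio $\varrho$ of (A.2) to $M^Nf(Mb)$ therefore satisfies

$$\begin{aligned}-\log\varrho&=\log(M^N/c)+\tfrac12\big(\|(n/M)\zeta+G\|_{\mathbf C}^2-\|\zeta\|_{\mathbf C}^2\big)\\&\le\frac{m^2}{2n}+|\langle\zeta,G\rangle_{\mathbf C}|+\tfrac12\|G\|_{\mathbf C}^2 .\end{aligned}\tag{A.4}$$

*Step 3: second moments.* Let $\boldsymbol\Sigma$ have entries $\min(i,j)/m-ij/m^2$. Its inverse is $m$ times the tridiagonal matrix with entries $(-1,2,-1)$. Hence $\boldsymbol\Sigma$ has eigenvectors $v_q$ and eigenvalues

$$\big(4m\sin^2(\pi q/2m)\big)^{-1}\le m/(4q^2).$$

Fix $b\in E$ and $x\in\mathbb R^N$. The variable $\sum_jx_jI[T_1<b_j]$ is a function of the block containing $T_1$. If the blocks were equally likely, its variance would be $x'\boldsymbol\Sigma x$. Since each block has probability at most $2/m$, its variance is at most $2x'\boldsymbol\Sigma x$.

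Thus, under $\mathrm P^\circ$ and given $b\in E$, the vector $G$ is centered, with covariance at most $\boldsymbol\Gamma:=2n\boldsymbol\Sigma+\mathbf I_N/12$. Moreover,

$$\operatorname{tr}(\mathbf C^{-1}\boldsymbol\Gamma)\le\sum_{q=1}^N\frac{q}{\sigma^2m}\Big(\frac{nm}{2q^2}+\frac1{12}\Big)\le\frac{nL_m}{\sigma^2}=\varepsilon^2 .$$

It follows that $\mathrm E^\circ[\|G\|_{\mathbf C}^2;E]\le\varepsilon^2$ and

$$\mathrm E^\circ[\langle\zeta,G\rangle_{\mathbf C}^2;E]\le\mathrm E^\circ[\zeta'\mathbf C^{-1}\boldsymbol\Gamma\mathbf C^{-1}\zeta]=\operatorname{tr}(\mathbf C^{-1}\boldsymbol\Gamma)\le\varepsilon^2 .$$

*Step 4: conclusion.* The actual law of the triple is bounded below by the measure (A.2). Its distance from $\mathrm P^\circ$ is therefore at most $\mathrm E^\circ[(1-\varrho)_+]$. By (A.4) and the inequality $1-\varrho\le-\log\varrho$, this is at most

$$\mathrm P^\circ[E^c]+\frac{m^2}{2n}+\varepsilon+\frac{\varepsilon^2}{2}.$$

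Let $\pi$ be the law of $b$ under $\mathrm P^\circ$, after $b$ has been reset to $(j/m)_{j\le N}$ on $E^c$. This costs another $\mathrm P^\circ[E^c]$, and (A.3) yields (4.1). □

**A.5. Proof of Proposition 4.1.** We drop the subscripts of $r_n$ and $N_n$.

(i) Choose $0<\kappa\le1/2$ such that $2r(N+1)\ge1+\kappa$ for large $n$. Let $m$ be the least integer with $2rm\ge1+\kappa$. Then $m\le N+1$ and $m\le2/r$. By monotonicity, we may assume that $N=m-1$. If $m=1$, Proposition 2.1(ii) applies.

Otherwise, take $\eta:=\kappa/(2m)$, so that $\kappa r/4\le\eta\le1/(4m)$ and $\eta+1/(2m)\le r$. By Lemmas 3.1 and 4.1, $\Delta(n,N,r)$ is bounded by (4.1). We have $m^2/n\to0$ and $L_m=O(\log n)$. Hence (4.1) tends to zero if $\varepsilon\to0$ so slowly that $nr^2\varepsilon^2/\log^3n\to\infty$.

(ii) Choose $\kappa>0$ such that $2r(N+1)\le1-3\kappa$ for large $n$. If $r\to0$, monotonicity allows us to take the largest such $N$, and then $N\to\infty$. In general, by passing to subsequences, we may assume that $N$ is constant or tends to infinity. Put

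$$K:=\lfloor(1+\kappa)(N+1)\rfloor,\qquad\lambda:=\frac{1-2rK}{K+1}.$$

Then $N<K=o(\sqrt n)$, $2rK\le1-2\kappa$ and $n\lambda/\sqrt n\to\infty$. Denote by $B_{j,n}$ the $j$th order statistic of $n$ uniform variables.

*The problem.* Let $\vartheta$ range over the injections of $\{1,\dots,M\}$ into a set of $M'$ symbols, and let $U=\vartheta(\lceil MT\rceil)$. An action consists of a list $(u_1,\dots,u_n)$ of symbols and a $K$-element set $J\subset\{1,\dots,n-1\}$. The loss is zero if the following three conditions hold, and one otherwise:

- every $u_i$ is in the range of $\vartheta$;
- the numbers $t_i:=\vartheta^{-1}(u_i)/M$ are strictly increasing;
- $\sum_{i\in J}(t_{i+1}-t_i)>c$, where $c:=(3K+N)/(2n)$.

In the next two steps, $n$ is fixed, and $o(1)$ refers to $M\to\infty$ and $M'/M\to\infty$. Note that the cells $\lceil MT_i\rceil$ are distinct with probability $1-o(1)$. Rounding changes a sum of $K$ gaps by at most $K/M$.

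*A procedure that uses the radii.* Let $y_j:=(2j-1)r+j\lambda$, for $j\le K$. The procedure $\delta$ lists the marks in increasing order of the $Y_i$'s and selects the gaps containing $y_1,\dots,y_K$. It acts arbitrarily if these are not $K$ distinct interior gaps.

If $\|h-\mathrm{id}\|_\infty\le r$, the points $h^{-1}(y_j)$ are at distance at least $\lambda$ from one another and from $0$ and $1$. Let $e_1,\dots,e_{2K}$ be their distances to the nearest $T_i$ on the left and on the right. With probability at least $1-2Ke^{-n\lambda/2}$, all these distances are less than $\lambda/2$, and the $K$ gaps are then distinct and interior.

On $[0,\lambda/2)^{2K}$, the $e_l$'s have joint density

$$\frac{n!}{(n-2K)!}\Big(1-\sum_le_l\Big)^{n-2K},$$

which is also the density of the first $2K$ uniform spacings. Uniformly in $\vartheta$ and $F\in\mathcal F_r$, the risk of $\delta$ is thus at most

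$$\mathrm P[B_{2K,n}\le c]+2Ke^{-n\lambda/2}+o(1).$$

*Rank-based procedures.* Draw $\vartheta$ uniformly. When the cells are distinct, the marks may be taken to be a uniform list of distinct symbols, drawn independently of the $T_i$'s. Up to $o(1)$ in total variation, the action of a rank-based procedure, together with the ranks and marks, is therefore independent of the order statistics.

Given the $T_i$'s and the marks, an unobserved symbol is in the range of $\vartheta$ with probability at most $M/(M'-n-N)=o(1)$. So, up to $o(1)$, a zero loss requires listing $n$ of the $n+N$ observed marks in the order of their ranks. Only $N$ observations are omitted. The $K$ selected gaps thus consist of at most $K+N$ spacings of the full sample, chosen independently of the values of these spacings. By exchangeability of spacings, the Bayes risk is at least $\mathrm P[B_{K+N,n+N}\le c]-o(1)$.

*Conclusion.* Letting $M$ and $M'/M$ tend to infinity gives

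$$\Delta(n,N,r)\ge\mathrm P[B_{K+N,n+N}\le c]-\mathrm P[B_{2K,n}\le c]-2Ke^{-n\lambda/2}.$$

The last term vanishes as $n\to\infty$. If $N$ is constant, $nB_{K+N,n+N}$ and $nB_{2K,n}$ converge to gamma laws with shapes $K+N<2K$. The bound then has a positive limit.

If $N\to\infty$, the same variables, divided by $K$, converge in probability to $1+(1+\kappa)^{-1}$ and to $2$, respectively. Since $nc/K$ converges to the midpoint of these two values, the bound tends to one. □

**A.6. Proof of Proposition 5.1.**

(i) Take $s_1<\dots<s_N$ from Lemma 4.1, with $N=m-1$ and $\eta=C_0/\sqrt n$. Put $s_0:=0$ and $s_m:=n+m$. For each $j\le m$, draw $s_j-s_{j-1}-1$ uniform points in $((j-1)/m,j/m)$. Let $y_1<\dots<y_n$ be all these points; they are independent of the data. Define $\delta^*$ as $\delta$ applied to $(y_{R_i},U_i)_{i\le n}$.

We modify the law of this pseudo-sample in three steps. All samples involved are exchangeable, so it is enough to compare them after sorting by the first coordinate.

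*Step 1.* The sorted marks of an $n$-sample have the same law as those of an $(n+N)$-sample from which $N$ ranks have been deleted uniformly at random. We delete the ranks $s_1,\dots,s_N$ instead.

Condition on the $T_i$'s, on $y$ and on both sets of deleted ranks. In either scheme the marks are independent, and the $i$th has law $Q^t$ for some $t\in[T_{(i)},T_{(i+N)}]$. A given point $u$ lies, almost surely, in at most $N$ of these intervals. Those intervals are contained between the $N$th sample point to the left of $u$ (or $0$) and the $N$th to its right (or $1$). That range has expected length at most $2N/n$.

By (5.1), the expected sum of the squared Hellinger distances is at most $2N^2I/n$. This step therefore costs at most $m\sqrt{2I/n}$.

*Step 2.* The numbers $s_j-s_{j-1}-1$ are the counts of the remaining observations in the blocks determined by $b=(T_{(s_j)})_{j\le N}$. At the cost $e$ given in (4.1), we may assume that $b\sim\pi$ and that the remaining pairs form an independent i.i.d. sample from $Q$.

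*Step 3.* Put $T'_{(i)}:=g_b^{-1}(y_i)$. Given $b$ and the block counts, $(T_{(i)})_{i\le n}$ and $(T'_{(i)})_{i\le n}$ are independent and have the same law. Change the conditional law of the $i$th mark from $Q^{T_{(i)}}$ to $Q^{T'_{(i)}}$. Given $b$, we then have exactly a sorted sample from $\mathrm P_{Q,F}$, where $F=g_b^{-1}\circ F_0\in\mathcal F(m,2m\eta)$.

By (5.1), the square of the cost of this change is at most

$$\int_0^1\iota(u)\,\mathrm E\sum_i|T_{(i)}-T'_{(i)}|\,I[u\text{ lies between }T_{(i)}\text{ and }T'_{(i)}]\,du.\tag{A.5}$$

Only the block containing $u$ contributes. Rescale it to $[0,1]$, and suppose that it contains $p\ge1$ points of each sample, with counting functions $Z$ and $Z'$. Then

$$\sum_i(T'_{(i)}-T_{(i)})\,I[T_{(i)}\le u<T'_{(i)}]=\int_0^1\big(Z(u\wedge v)-Z'(u\vee v)\big)_+\,dv .$$

The variable in parentheses is a sum of $2p$ independent terms, each with range of length one, and has mean $-p|u-v|$. By Hoeffding's inequality, the integral has expectation at most

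$$2\int_0^\infty\!\!\int_0^\infty e^{-(x+pv)^2/p}\,dx\,dv=1 .$$

The symmetric case contributes the same amount, and blocks have length at most $2/m$. After taking the infimum over $\iota$, (A.5) is thus at most $4I/m$.

The total cost is at most $m\sqrt{2I/n}+e+2\sqrt{I/m}$. It is less than $\gamma$ if we choose, in this order, $m$ large, $\varepsilon$ small, $C_0$ large and $n_0$ large. Take $C:=2mC_0$.

(ii) Use the structures of Section A.5, with $M$ and $M'/M$ growing fast enough with $n$ that the $o(1)$ terms there vanish. An action is now a pair of symbols. The loss is zero if both are in the range of $\vartheta$ and $0<|t_1-t_2|\le n^{-3/2}$, and one otherwise.

Let $\delta$ return the marks of the two closest $Y_i$'s. If $1/2\le dF/dF_0\le2$, their $T$-values differ by at most four times the smallest distance between two $T_i$'s. That distance is $O_{\mathrm P}(n^{-2})$, so the risk of $\delta$ tends to zero uniformly.

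Under the uniform prior, the argument of Section A.5 shows that a rank-based procedure must, up to a vanishing probability, return two distinct observed marks. They are chosen independently of the order statistics, and their $T$-values are separated by at least one spacing. With $O(n)$ observations, the probability of a zero loss is therefore $O(n\cdot n^{-3/2})+o(1)$, which tends to zero. □

## REFERENCES

[1] Albers, W., Bickel, P. J. and van Zwet, W. R. (1976). Asymptotic expansions for the power of distribution free tests in the one-sample problem. *Ann. Statist.* **4** 108–156.

[2] Bell, C. B. and Doksum, K. A. (1965). Some new distribution-free statistics. *Ann. Math. Statist.* **36** 203–214.

[3] Bondar, J. V. and Milnes, P. (1981). Amenability: A survey for statistical applications of Hunt–Stein and related conditions on groups. *Z. Wahrsch. Verw. Gebiete* **57** 103–128.

[4] Diakonikolas, I., Kane, D. M. and Nikishkin, V. (2015). Optimal algorithms and lower bounds for testing closeness of structured distributions. In *Proc. FOCS 2015*. arXiv:1508.05538.

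[5] Doksum, K. (1966). Asymptotically minimax distribution-free procedures. *Ann. Math. Statist.* **37** 619–628.

[6] Dwork, C., Naor, M., Pitassi, T. and Rothblum, G. N. (2010). Differential privacy under continual observation. In *Proc. STOC 2010* 715–724.

[7] Giri, N. and Kiefer, J. (1964). Local and asymptotic minimax properties of multivariate tests. *Ann. Math. Statist.* **35** 21–35.

[8] Gravin, N., Sun, E. and Tang, Z. G. (2023). Online ordinal problems: Optimality of comparison-based algorithms and their cardinal complexity. In *Proc. FOCS 2023*. arXiv:2204.01418.

[9] Hájek, J. and Šidák, Z. (1967). *Theory of Rank Tests.* Academic Press, New York.

[10] Hallin, M. and Paindaveine, D. (2006). Semiparametrically efficient rank-based inference for shape. I. Optimal rank-based tests for sphericity. *Ann. Statist.* **34** 2707–2756.

[11] Hallin, M. and Werker, B. J. M. (2003). Semi-parametric efficiency, distribution-freeness and invariance. *Bernoulli* **9** 137–165.

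[12] Hallin, M., Werker, B. J. M. and Zhou, B. (2026). Maximal ancillarity, semiparametric efficiency, and the elimination of nuisances. arXiv:2603.07273.

[13] Hodges, J. L., Jr. and Lehmann, E. L. (1970). Deficiency. *Ann. Math. Statist.* **41** 783–801.

[14] Hoff, P. and Basu, S. (2026). Extended rank regression for all ordinal data. arXiv:2607.25006.

[15] Hoff, P. D., Niu, X. and Wellner, J. A. (2014). Information bounds for Gaussian copulas. *Bernoulli* **20** 604–622.

[16] Jakobsen, S. K., Sørensen, T. B. and Conitzer, V. (2016). Timeability of extensive-form games. In *Proc. ITCS 2016*. arXiv:1502.03430.

[17] John, S. (1971). Some optimal multivariate tests. *Biometrika* **58** 123–127.

[18] Kalbfleisch, J. D. and Prentice, R. L. (1973). Marginal likelihoods based on Cox's regression and life model. *Biometrika* **60** 267–278.

[19] Lehmann, E. L. (1953). The power of rank tests. *Ann. Math. Statist.* **24** 23–43.

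[20] Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* **18** 1269–1283.

[21] Moran, S., Snir, M. and Manber, U. (1985). Applications of Ramsey's theorem to decision tree complexity. *J. ACM* **32** 938–949.

[22] Yu, Q. and Chow, M.-S. (1991). Minimaxity of the empirical distribution function in invariant estimation. *Ann. Statist.* **19** 935–951.
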